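# Short proofs of the Orellana–Scott theorems on graphs with equal chromatic symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orellana and Scott gave a sufficient condition for two graphs to have the same chromatic symmetric function. We prove it in a few lines from the definition, under weaker hypotheses, and obtain an explicit bijection between the proper colorings of the two graphs. We also give a short proof of their theorem that a tree with one centroid is determined by the component sizes left after deleting each pair of edges. Only the largest of the three sizes is needed, and the tree can be read off from the row maxima of the resulting table.

## 1. Results and earlier proofs

Graphs are finite and simple. Let $C(G)$ be the set of proper colorings $\kappa:V(G)\to\{1,2,\dots\}$. For a set $S$ of colorings, put
$$
x(S)=\sum_{\kappa\in S}\ \prod_{y\in V(G)}x_{\kappa(y)} .
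$$
Stanley's chromatic symmetric function [8] is $X_G=x(C(G))$.

The title result of Orellana and Scott [6] is their Theorem 4.2. It answers a question of Martin, Morin and Wagner [5] by producing infinitely many pairs of unicyclic graphs with equal $X_G$. Their other principal result is a reconstruction theorem for trees. We prove both from scratch, each in a stronger form.

### Equal chromatic symmetric functions

**Theorem 1.** *Let $u,z,w,v$ be distinct vertices of a graph $G$ with $uz,zw,wv\in E(G)$. If some automorphism $\varphi$ of $G-wz$ maps $\{u,w\}$ onto $\{v,z\}$, then $X_{G+uw}=X_{G+vz}$.*

Theorem 4.2 of [6] is this statement with the additional hypotheses that $\varphi(\{v,z\})=\{u,w\}$ and $uw,vz,uv\notin E(G)$. I know three earlier routes to it.

1. The proof in [6] starts from Stanley's signed power-sum expansion. It divides the spanning subgraphs of each graph into four classes, then uses two bijections and two sign-reversing cancellations.
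2. One can first prove the triple-deletion identity [6, Theorem 3.1] and then apply it to both graphs, as [6] does for a six-vertex example. Guay-Paquet [3] proved the closely related modular law by examining one coloring at a time. We share his viewpoint.
3. The shortest route is the method of Aliste-Prieto, Crew, Spirkl and Zamora [1, §6]. One extends $X_G$ to vertex-weighted graphs and applies the deletion–contraction relation of Crew and Spirkl [2] to $uw$ and to $vz$. One then removes parallel edges and checks that $\varphi$ induces a weight-preserving isomorphism between the two contractions.

### Trees

A *centroid* of a tree $T$ is a vertex $c$ that minimizes the largest order of a component of $T-c$. For distinct edges $e,f$, let $\theta(e,f)$ be the multiset of the orders of the three components of $T-e-f$, and let
$$
M(e,f)=\max\theta(e,f).
$$
As in [6], these are tables indexed by edge labels. *Row $e$* of $M$ consists of the entries $M(e,f)$ with $f\ne e$. The order $n$ of $T$ is one more than the number of labels.

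**Theorem 2.** *A tree with a single centroid is determined, among such trees, by the table $M$.*

Theorem 5.8 of [6] is this statement with the full table $\theta$ in place of $M$. Their Theorem 5.7 assumes in addition that the component sizes of every $T-e$ are given.

Their proof first identifies the pendant edges and uses them to recover the component sizes of every $T-e$. It then classifies pairs of edges as "attracting" or "repelling" by a case analysis, sorts the edges, and builds the tree by induction. Smith, Smith and Tian [7] follow the same scheme to show that deleting $k$ edges at a time determines any tree, for $3\le k\le n-3$.

### What is new

Each earlier route to Theorem 1 first establishes a general identity for $X_G$. Our proof needs none, and it uses no power sums, vertex weights or contractions. Its one observation, that the edge $wz$ becomes redundant, is also the reason a parallel edge appears in route 3. The point is that this observation already proves the theorem when applied directly to colorings. It also gives an explicit bijection (§4.1).

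Our proof of Theorem 2 rests on a different idea from that of [6] and [7]: the edges beyond a non-pendant edge $e$ are exactly the positions of the maximum in row $e$. This replaces the recovery of the one-edge data, the attraction lemmas, the sorting and the induction. We keep one idea from [6], the test for pendant edges, and prove it in one sentence.

To my knowledge, these two proofs and the sufficiency of $M$ have not appeared before. Sections 2 and 3 contain the complete proofs and rely on no cited result.

## 2. Proof of Theorem 1

Put
$$
A=\{\kappa\in C(G-wz):\kappa(u)=\kappa(w)\},\qquad
B=\{\kappa\in C(G-wz):\kappa(v)=\kappa(z)\}.
$$
Both sets lie in $C(G)$: in $A$ we have $\kappa(w)=\kappa(u)\ne\kappa(z)$, and in $B$ we have $\kappa(z)=\kappa(v)\ne\kappa(w)$. So adding $uw$ to $G$ removes exactly the colorings in $A$, and adding $vz$ removes exactly those in $B$. The map $\kappa\mapsto\kappa\circ\varphi$ is a bijection from $B$ to $A$ that preserves the number of vertices of each color. Hence
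$$
X_{G+uw}=X_G-x(A)=X_G-x(B)=X_{G+vz}.\qquad\blacksquare
$$

## 3. Proof of Theorem 2

There is only one tree of each order $n\le3$, so assume $n\ge4$. Let $c$ be the centroid and let $e$ be an edge. Let $R$ be the component of $T-e$ containing $c$, and let $D(e)$ be the edge set of the other component. Then $R$ has $r=n-1-|D(e)|$ vertices.

**Step 1: $r>n/2$.** This is the standard property of a unique centroid. If it failed, some component of $T-c$ would have $s\ge n/2$ vertices. Deleting the neighbor of $c$ in that component would leave components of order at most $\max(n-s,s-1)\le s$. That neighbor would be a second centroid.

**Step 2: row $e$ determines $D(e)$.** The rule is as follows.

> If $n-2$ occurs at least twice in row $e$, then $D(e)$ is empty. Otherwise $D(e)$ is the set of positions at which row $e$ attains its maximum.

Suppose $D(e)\neq\varnothing$. Deleting an edge $f\in D(e)$ leaves $R$ intact, so $M(e,f)=r$. Deleting any other edge $f$ of $T-e$ splits $R$, so $M(e,f)<r$ by Step 1. Thus the row maximum is $n-1-|D(e)|$, and it is attained exactly on $D(e)$. In particular, $n-2$ occurs at most once.

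If $D(e)=\varnothing$, then $R$ is a tree on $n-1\ge3$ vertices, so it has at least two pendant edges $f$, and each gives $M(e,f)=n-2$.

**Step 3: the sets $D(e)$ determine $T$.** Name each vertex by the set of edges on its path to $c$. The two ends of an edge $f$ are then
$$
\{e: f\in D(e)\}\qquad\text{and}\qquad\{e: f\in D(e)\}\cup\{f\}.
$$
This recovers $T$, together with its edge labels. $\blacksquare$

*Example.* In the 13-vertex example of [6, §5], row $e_{10}$ of $M$ is:

| $e_1$ | $e_2$ | $e_3$ | $e_4$ | $e_5$ | $e_6$ | $e_7$ | $e_8$ | $e_9$ | $e_{11}$ | $e_{12}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 9 | **10** | 7 | 8 | 9 | 9 | **10** | 9 | 7 | 9 | 6 |

So the edges beyond $e_{10}$ are $e_2$ and $e_7$.

## 4. Consequences

Nothing in this section is needed for the proofs above.

### 4.1 An explicit bijection

Assume, as in [6], that also $\varphi(\{v,z\})=\{u,w\}$. Then
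$$
\kappa\longmapsto
\begin{cases}
\kappa & \text{if }\kappa(v)\ne\kappa(z),\\
\kappa\circ\varphi & \text{if }\kappa(v)=\kappa(z)
\end{cases}
$$
is a bijection $C(G+uw)\to C(G+vz)$ that preserves the number of vertices of each color.

Indeed, it fixes the colorings that are proper for both graphs. The remaining colorings form $B\setminus A$ for the first graph and $A\setminus B$ for the second. Composition with $\varphi$ now exchanges $A$ and $B$, so it exchanges these two differences.

### 4.2 Infinitely many unicyclic pairs

Let $G$ be the path $u,z,w,v$ with $b\ge1$ leaves attached to each of $w$ and $v$. The graph $G-wz$ has an automorphism exchanging $u$ with $z$ and $w$ with $v$. By Theorem 1, the connected unicyclic graphs $G+uw$ and $G+vz$ have the same chromatic symmetric function. Their maximum degrees are $b+3$ and $b+2$, so they are not isomorphic. This recovers the answer in [6] to the question in [5].

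### 4.3 Triple deletion

Let $F$ be any graph containing a triangle $uwz$. Put $G=F-uw$ and define $A$ as in Section 2. The inclusion $A\subseteq C(G)$ used only the edge $uz$. So adding $uw$ removes the same set $A$ from $C(G)$ and from $C(G-wz)$. Therefore
$$
X_{F-uw}-X_F=x(A)=X_{F-uw-wz}-X_{F-wz},
$$
which is [6, Theorem 3.1].

### 4.4 The hypothesis on $\varphi$ is strictly weaker

Let $L$ have vertices $a_i,b_i,c_i$ for $i\in\mathbb Z/3$, and edges
$$
a_ia_{i+1},\quad b_ia_i,\quad b_ia_{i+1},\quad c_ia_i,\quad c_ib_i .
$$
Put $u=a_0$ and $z=a_1$. Form $G$ by adding new vertices $w,v$ and edges $zw,wv$. The rotation $i\mapsto i+1$, together with the exchange of $w$ and $v$, satisfies the hypothesis of Theorem 1. The graphs $G+uw$ and $G+vz$ are not isomorphic, since only the first has a leaf.

An automorphism of $G-wz$ exchanging $\{u,w\}$ with $\{v,z\}$ would preserve the component $L$, so it would exchange $a_0$ with $a_1$. In $L$ the vertices $a_i,b_i,c_i$ have degrees $5,3,2$ respectively. The automorphism would therefore fix $b_0$, hence $c_0$, hence $a_0$, a contradiction. So the hypothesis of [6] fails for this $G$ and these four vertices.

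### 4.5 Trees with two centroids

Here we use Jordan's classical theorem [4]: a tree with more than one centroid has exactly two, and they are joined by an edge $e_0$ whose deletion leaves two components of order $n/2$. Let $T/e_0$ be the edge-labeled tree obtained by contracting $e_0$, rooted at the merged vertex.

Orellana and Scott showed by example that $\theta$ need not determine such a tree. It is implicit in [7, §2] that the only ambiguity is which centroid each branch is attached to. The rule of Step 2 gives this from $M$ alone.

**Proposition 3.** *For $n\ge5$, the table $M$ determines whether $T$ has one centroid or two. If it has two, then each of $\theta$, $M$ and the pair $(e_0,\,T/e_0)$ determines the others.*

*Proof.* If $e_0$ exists, its row is constantly $n/2$, because one half survives the second deletion. For every other edge $e$, the component of $T-e$ containing the centroids has $r>n/2$ vertices. This is all that Step 2 used, so its rule applies to $e$.

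In either kind of tree, every row other than row $e_0$ therefore contains $r$ or $n-2$, and both exceed $n/2$. So $M$ shows whether $e_0$ exists and, if so, identifies it. Step 3 then builds $T/e_0$ from the sets $D(e)$ with $e\ne e_0$.

Conversely, $T/e_0$ determines these sets and the numbers $s_e=|D(e)|+1$. For distinct $e,f\ne e_0$,
$$
\theta(e,f)=
\begin{cases}
\{n-s_e,\ s_e-s_f,\ s_f\} & \text{if } f\in D(e),\\
\{n-s_e-s_f,\ s_e,\ s_f\} & \text{if } f\notin D(e)\text{ and }e\notin D(f),
\end{cases}
$$
and the case $e\in D(f)$ is symmetric. Also $\theta(e_0,f)=\{n/2,\ n/2-s_f,\ s_f\}$. Finally, $\theta$ determines $M$ by definition. $\blacksquare$

In particular, for $n\ge5$ the table $M$ determines a single-centroid tree among *all* trees. This fails for $n=4$, where every entry of $\theta$ is $\{2,1,1\}$ for both the star and the path.

As in [6], the tree results concern labeled tables. They do not decide Stanley's question of whether $X_T$ determines $T$.
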